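# A short proof of the fingerprinting saddle-point theorem, and a correction to its scope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Moulin identify fingerprinting capacity under the marking assumption with the saddle value of a mutual information game. We give a short finite-dimensional proof of their game theorem for every alphabet and coalition size. We also replace the coding theorem they import by two short arguments, valid for all bias-based codes, all decoders and all attacks. Some restriction on the codes is necessary. Read as a statement about arbitrary codes, the theorem is false: for two pirates and a binary alphabet, we construct codes whose rate exceeds the claimed capacity $1/4$.

## 1. Results

### Setting

Fix $k\ge2$ and an alphabet $Q$ of size $q\ge2$. Logarithms are binary, and $h$ is the binary entropy function.

A code uses a secret random key to give each of $m=\lceil2^{nR}\rceil$ users a word in $Q^n$. At most $k$ pirates, seeing only their own words, produce a forgery $Y\in Q^n$. Wherever their words all agree, $Y$ must agree with them. This is the *marking assumption*. The decoder sees $Y$ and the key, and accuses one user.

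The capacity $C_{k,q}$ is the supremum of the rates $R$ at which the probability of accusing an innocent user can tend to zero, uniformly over coalitions and attacks.

A code is *bias-based* if it draws distributions $W_1,\dots,W_n$ on $Q$, with any joint law, and then draws the users' symbols $X_{uj}\sim W_j$ independently. Tardos's codes [T] are of this kind. Let $C^{\rm bias}_{k,q}$ be the capacity for such codes, with arbitrary, possibly randomized, decoders.

Let $\Theta$ be the set of channels $\theta(y\mid x_1,\dots,x_k)$ that are symmetric in their inputs and satisfy $\theta(y\mid y,\dots,y)=1$. It is a polytope of dimension
$$d=(q-1)\left(\binom{k+q-1}{k}-q\right).$$
Write $I(w,\theta)=I(X_1,\dots,X_k;Y)$ for independent inputs with law $w$. For a probability measure $\mu$ on such laws, write $I(\mu,\theta)=\int I(w,\theta)\,d\mu(w)$. Put
$$V=\min_\theta\max_w I(w,\theta),\qquad C^l=\frac1k\max_{|\operatorname{supp}\mu|\le l}\ \min_\theta I(\mu,\theta).$$

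### Previous work

The main theorem of Huang and Moulin [HM1, Theorems 3.1 and 3.2] states that
$$C_{k,q}=\frac1k\max_\mu\min_\theta I(\mu,\theta)=\frac Vk. \tag{1}$$
They import the formula $C_{k,q}=\lim_l C^l$ from Moulin [M], whose argument uses a penalized mutual information decoder and a sphere-packing converse. They then pass to general measures by approximation, apply Sion's minimax theorem, and quote the theory of convex games for finite support.

The journal version [HM2] also rests on [M], but defines achievable rates only for bias-based codes. Amiri and Tardos [AT] independently achieved the rate $V/k$. For arbitrary codes, Anthapadmanabhan, Barg and Dumer [ABD] proved $0.25\le C_{2,2}\le0.322$. I know of no later simplification.

### What is proved here

**Theorem 1.** There are $\theta^*\in\Theta$ and a measure $\mu^*$ with at most $d+1$ atoms such that
$$I(\mu,\theta^*)\le V\le I(\mu^*,\theta)\quad\text{for all }\mu,\theta.$$
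Hence $C^l=\frac1k\max_\mu\min_\theta I(\mu,\theta)=V/k$ for every $l\ge d+1$.

This contains the whole passage from Moulin's formula to (1), and shows that the limit is reached at a finite stage.

**Theorem 2.** $C^{\rm bias}_{k,q}=V/k$. At any higher rate, the worst-case error of bias-based codes tends to $1$.

**Theorem 3.** $C_{2,2}>1/4$, whereas $V/k\le1/4$ for $k=q=2$.

Thus I do not prove $C_{k,q}\le V/k$ for unrestricted codes, because it is false. I have not located the faulty step in [M]; Theorem 3 is proved by construction. Every other part of (1) is proved for all $k$ and $q$.

The simplified proof is Sections 2 and 3. It uses only Helly's theorem and elementary probability and information theory.

- Least squares on $d+1$ functions replaces the approximation argument, compactness in a space of measures, and the minimax theorem.
- A hitting set and some unused codewords remove the need to analyse tuples that mix guilty and innocent users.
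- One application of Cauchy–Schwarz gives the converse.

The use of Helly's theorem for convex games is due to Bohnenblust, Karlin and Shapley [BKS]. The least-squares step is the classical nearest-point argument, and the truncated second moment is a standard device. Secret randomness is used to turn list decoding into unique decoding in [L]. To my knowledge, this proof of Theorem 2 is new, as is Theorem 3. Section 4 proves Theorem 3 and is not needed for the other results.

## 2. Proof of Theorem 1

The function $I(w,\theta)$ is continuous, and it is convex in $\theta$. The extrema defining $V$ and $C^l$ are therefore attained, by finite-dimensional compactness. Let $\theta^*$ attain $V$. Then $I(\mu,\theta^*)\le V$ for every $\mu$, so it suffices to show $kC^{d+1}\ge V$.

Fix $v<V$. The compact convex sets $\{\theta:I(w,\theta)\le v\}$ have empty intersection. Helly's theorem says that, in dimension $d$, some $d+1$ of them already have empty intersection. Let these correspond to $w_0,\dots,w_d$.

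Choose $\theta_0$ minimizing
$$F(\theta)=\sum_i\big(I(w_i,\theta)-v\big)_+^2 .$$
The numbers $a_i=(I(w_i,\theta_0)-v)_+$ are not all zero. Given $\theta$, put $b_i=I(w_i,\theta)-I(w_i,\theta_0)$. For $0<t<1$, minimality and convexity give
$$\sum_i a_i^2\le F\big((1-t)\theta_0+t\theta\big)\le\sum_i(a_i+tb_i)^2 .$$
Letting $t\to0$ gives $\sum_i a_ib_i\ge0$. Hence
$$\sum_i a_iI(w_i,\theta)\ge\sum_i a_iI(w_i,\theta_0)\ge v\sum_i a_i .$$
The measure with weights proportional to $a_i$ shows that $kC^{d+1}\ge v$. Let $v\uparrow V$. ∎

### Two supplements for the binary alphabet

**Bounds.** The bounds of [HM1] on the game value are
$$\frac{2}{\pi^2k\ln2}\le V\le\frac1{k\ln2}.$$
Let $Z$ count the ones among the inputs, let $p_Z=\theta(1\mid X)$, and let $g(w)=\mathbb E p_Z$. Then $I(w,\theta)=\mathbb E D(p_Z\|g(w))$. For the upper bound, take $p_Z=Z/k$ and use $D(p\|w)\le(p-w)^2/(w(1-w)\ln2)$.

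For the lower bound, the mean value theorem can replace the integration in [HM1]. Applied to $g(\sin^2\phi)$ on $[0,\pi/2]$, it gives a $w$ with $g'(w)\sqrt{w(1-w)}=1/\pi$. Since $\operatorname{Cov}(p_Z,Z)=w(1-w)g'(w)$, Pinsker and Cauchy–Schwarz give
$$\frac{\ln2}{2}\,I(w,\theta)\ge\operatorname{Var}p_Z\ge\frac{\operatorname{Cov}(p_Z,Z)^2}{kw(1-w)}=\frac1{\pi^2k}.$$

**Uniqueness.** The text of [HM1] also calls $\theta^*$ unique. This is not part of (1), and I verify it only for $q=2$. As $V>0$, the measure $\mu^*$ has an atom $w\in(0,1)$. Two optimal channels $\theta,\theta'$ both minimize $I(\mu^*,\cdot)$, so $I(w,\cdot)$ is affine between them. Equality in the log-sum inequality gives $\theta(y|x)/r(y)=\theta'(y|x)/r'(y)$, where $r,r'$ are the output laws. Taking $x=(y,\dots,y)$ gives $r=r'$, so $\theta=\theta'$.

## 3. Proof of Theorem 2

### A short list is enough

**Lemma 4.** Consider a random table of $M$ words, and a rule that lists at most $\Lambda$ rows given the forgery and the table's key. Suppose that, under any attack on the words of $k$ uniformly chosen distinct rows, the list contains one of those rows with probability at least $1-\varepsilon$. Then for $k\le m\le M$ there is a code for $m$ users with error at most $\varepsilon+m\Lambda/M$.

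*Proof.* Assign distinct rows to the users uniformly at random, and accuse any user whose row is listed. Given the table, the pirates' rows and the forgery, an innocent user's row is uniform among the remaining rows. So some innocent user is listed with probability at most $m\Lambda/M$.

Some user is listed with probability at least $1-\varepsilon$. For a coalition smaller than $k$, this follows by padding it with users whom the attack ignores. ∎

### Achievability

Let $kR<v<V$. Draw $W_1,\dots,W_n$ independently from $\mu^*$, and draw a bias-based table with $M=nm$ rows. Call a $k$-tuple $A$ of distinct rows *suspicious* if the empirical distribution $\tau$ of $(W_j,X_{Aj},Y_j)_{j\le n}$ satisfies $I_\tau(X;Y\mid W)\ge v$.

**List any $k$ rows that together meet every suspicious tuple**, if such rows exist.

The following two facts hold with probability $1-o(1)$, uniformly over attacks.

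*The pirates' tuple is suspicious.* Given the pirates' words and $Y$, the $W_j$ are independent with laws $P(w\mid x_j)$, because the attack sees only those words. Chebyshev's inequality gives, in probability,
$$\tau(w,x,y)=P(w\mid x)\tau(x,y)+o(1)=\mu^*(w)\,w^{\otimes k}(x)\,\hat\theta(y\mid x)+o(1).$$
Here $\hat\theta$ is the empirical channel, which obeys the marking assumption. Averaging it over permutations of the inputs gives a member of $\Theta$ and, by convexity, does not increase $I(\mu^*,\cdot)$. Uniform continuity now gives $I_\tau(X;Y\mid W)\ge V-o(1)$.

*No tuple disjoint from the pirates' is suspicious.* Fix such a tuple and condition on $(W,Y)$. At most $2^{nH_\tau(X|W,Y)}$ values of its words produce a given $\tau$, and each has probability at most $2^{-nH_\tau(X|W)}$. There are $n^{O(1)}$ possible $\tau$. The union bound is therefore $M^kn^{O(1)}2^{-nv}=o(1)$.

By the second fact a list exists, since the pirates' own rows qualify. By the first, every qualifying list contains a pirate's row. Lemma 4 gives a bias-based code with error $o(1)+k/n$.

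### Converse

Let $R>v>V/k$. Let the coalition $A$ be a uniformly random $k$-set that applies $\theta^*$ independently at each position. We may regard the decoder as a randomized function of $W$, the users' words $X$, and $Y$.

Define a reference law $P_0$ by keeping the laws of $(W,X)$ and $(W,Y)$, but making $X$ and $Y$ independent given $W$. For a set $S$ of at most $k$ users, put
$$L_S=\frac{P(Y\mid W,X_S)}{P(Y\mid W)},$$
computed for any coalition containing $S$. Then $L_A$ is the density, relative to $P_0$, of the law under coalition $A$. For $k$-sets $A$ and $B$,
$$\mathbb E_0[L_B\mid W,Y,X_A]=L_{A\cap B}. \tag{2}$$

At one position with fixed bias, $I(X_i;Y\mid X_{<i})=I(X_i;Y,X_{<i})$ is nondecreasing in $i$, by independence and symmetry. These $k$ terms sum to at most $V$, so $I(X_S;Y)\le|S|V/k$.

Given $W$, the variable $\log L_S$ is thus a sum of independent terms with means at most $|S|V/k$. Their variances are uniformly bounded, because $p\log^2p$ is bounded on $[0,1]$. By Chebyshev, the event
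$$G_A=\{L_S\le2^{nv|S|}\text{ for all nonempty }S\subseteq A\}$$
has probability $1-o(1)$ under coalition $A$.

Put $T_u=\mathbb E_A[\mathbf 1_{u\in A}\mathbf 1_{G_A}L_A]$, averaging over $A$ only. Every decoder succeeds with probability at most $o(1)+\mathbb E_0\max_uT_u$. For independent uniform $A$ and $B$, Cauchy–Schwarz and (2) give
$$\Big(\mathbb E_0\max_uT_u\Big)^2\le\sum_u\mathbb E_0T_u^2\le\mathbb E_{A,B}\Big[|A\cap B|\,2^{nv|A\cap B|}\Big]\le\sum_{s=1}^ks\binom ks\Big(\frac{k2^{nv}}m\Big)^s\to0 .$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Let $k=q=2$. Copying each bit from a random pirate gives $V\le\max_w[h(w)-2w(1-w)]$. This maximum is $1/2$, since $h(w)\le1-2(w-\frac12)^2$. It remains to beat the rate $1/4$.

We secretly divide the users into $L$ classes, so that two pirates usually lie in different classes. Part of each identity is encoded with a Reed–Muller code. Under the balanced attack, this part is decodable for the pirate in the lower class but not for the other. Leaving the second pirate partly undetermined makes room for a higher rate.

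Until Step 5, the attack copies each bit independently from pirate $i$ with probability $t_i$, where $t_1+t_2=1$. Call $t_i$ that pirate's *share*. For independent uniform input bits, the information about a pirate with share $t$ is
$$c_0(t)=1-h\big(\tfrac{1-t}2\big)\qquad\text{or}\qquad c_1(t)=h(t/2)-\tfrac12h(t),$$
according as the other pirate's bit is unknown or known. Both functions increase, and direct evaluation gives
$$c_0(.575),\,c_1(.425)>.253,\qquad c_0(.51)<.197,\qquad c_1(.36)>.208,\qquad c_0(.64)>.319>c_1(.5). \tag{3}$$

We use two published results.

**Reed–Muller theorem** [RP, Theorem 1]. On a fixed binary-input memoryless symmetric (BMS) channel, Reed–Muller codes of growing length $N$, whose rates converge to a value below capacity, have vanishing bit-error probability under bitwise MAP decoding. By Fano's inequality, a uniform codeword then has entropy $o(N)$ given the output.

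**Packing lemma** [EK, Lemma 3.1]. Let $(\mathbf A',\mathbf Y)$ consist of $T$ independent copies of a finite-valued pair $(A',Y)$. Suppose each of $2^{TR}$ candidate sequences is drawn memorylessly from $P_{A|A'}$, independently of $\mathbf Y$ given $\mathbf A'$. If $R<I(A;Y\mid A')$ and the typicality tolerance is small enough, then with probability tending to $1$ no candidate is jointly typical with $(\mathbf A',\mathbf Y)$.

### Step 1. Two slightly different channels

The *equivocation* of a BMS channel is the entropy of a uniform input given the output. It equals one minus the capacity.

Let $\ell$ be a large multiple of $4$. For $\sigma\in\{0,1\}$, define a channel $\Gamma_\sigma(t)$ with input bit $s$ as follows.

- With probability $1/2$, let $D$ be one uniform bit. Otherwise let $D$ be a uniform $\ell$-bit word of parity $\sigma$.
- Obtain $E$ from $D\oplus s\mathbf 1$ by keeping each $1$ independently with probability $t$.
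- Output $(D,E)$.

Complementing $D$ exchanges the two inputs, so the channel is BMS. Its equivocation $e_\sigma(t)$ is nonincreasing, since the receiver can thin $E$ further. The input is ambiguous only when $E=0$. So, with $u=1-t>0$ and $r$ the length of $D$,
$$e_\sigma(t)=\mathbb E\big[u^{|D|}\log(1+u^{r-2|D|})\big].$$
On $[.4,.6]$, the contribution of $r=\ell$ and its derivative are $O(\ell^2\,0.8^\ell)$. Hence $e_\sigma\to(1-c_1)/2$ there as $\ell\to\infty$, uniformly together with first derivatives.

Put $\bar e=(e_0+e_1)/2$ and $f(x)=2^{-x}\log(1+4^x)$. Then
$$\Delta:=e_0(\tfrac12)-\bar e(\tfrac12)=\tfrac12\,2^{-\ell/2}\sum_j(-1)^j\,2^{-\ell}\binom{\ell}{\ell/2+j}f(j).$$
By dominated convergence, $\Delta\,2^{\ell/2}\sqrt{2\pi\ell}\to\Sigma:=\sum_{j\in\mathbb Z}(-1)^jf(j)$.

We check that $\Sigma>0$. The standard integral $\int_0^\infty x^{-s-1}\ln(1+x)\,dx=\pi/(s\sin\pi s)$, valid for $0<\Re s<1$, gives
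$$\hat f(\omega)=\int f(x)e^{-i\omega x}dx=\frac{\pi}{2(\ln 2)^2\,(\frac12+i\tau)\cosh\pi\tau},\qquad\tau=\frac{\omega}{\ln4}.$$
This has positive real part. Poisson summation gives $\Sigma=\sum_{\nu\text{ odd}}\hat f(\pi\nu)>0$. (Numerically, $\Sigma\approx0.00098$.) In particular $\Delta>0$ for large $\ell$, and $2^{-\ell}=o(\Delta)$.

Set
$$\rho=\bar e(\tfrac12)+\tfrac34\Delta,\qquad t^*=\tfrac12+\Delta/c_1'(\tfrac12).$$
By the mean value theorem, moving $t$ from $1/2$ to $t^*$ or to $1-t^*$ changes each $e_\sigma$ by $(\frac12+o(1))\Delta$ in absolute value. So, for large $\ell$, we have $t^*<.51$ and
$$\bar e(1-t^*)+2^{-\ell}<\rho,\qquad\max_\sigma e_\sigma(t^*)+2^{-\ell}<\rho. \tag{4}$$
Let $\epsilon_\ell=2\Pr[\mathrm{Bin}(\ell,.18)\ge\ell/2]$, which tends to $0$. The last part of (3) gives, for large $\ell$,
$$\tfrac12h(.18)+\tfrac12h(\epsilon_\ell)<\rho. \tag{5}$$
Finally, put
$$\gamma(t)=\tfrac12\big(e_0(t)-\rho\big)-2^\ell\big(t^\ell+(1-t)^\ell\big)^2.$$
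For large $\ell$ we have $\gamma(\frac12)=\Delta/8-4\cdot2^{-\ell}>0$. Fix $\ell$ with all these properties, and then fix $\eta,\delta>0$ such that
$$\gamma(t)>3\delta\quad\text{whenever }|t-\tfrac12|\le\eta. \tag{6}$$

### Step 2. Codes that order the classes

Fix $L$, and let $N=2^p$ with $p\to\infty$. Choose Reed–Muller codes $\mathcal C=\mathrm{RM}(r_p,p)$, with coordinates $z\in\mathbb F_2^p$, whose rates tend to $1-\rho$. The restriction of $\mathcal C$ to an affine hyperplane is $\mathrm{RM}(r_p,p-1)$. Its rate also tends to $1-\rho$, since these rates are binomial distribution functions and differ by $O(p^{-1/2})$.

For each class $a\le L$, obtain $\mathcal C_a$ from $\mathcal C$ by a uniformly random permutation of $\mathbb F_2^p$ that preserves $(z_1,\dots,z_a)$. The receiver knows the permutation.

**Lemma 5.** Let $a<b$. Take two BMS channels, numbered $0$ and $1$, with equivocations $\varepsilon_0,\varepsilon_1$. Send a uniform codeword $S$, using channel $z_a\oplus z_b$ at coordinate $z$. Let $H$ be the entropy of $S$ given the output.

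1. For $\mathcal C_a$: if $(\varepsilon_0+\varepsilon_1)/2<\rho$, then $H=o(N)$.
2. For $\mathcal C_b$: if $\max(\varepsilon_0,\varepsilon_1)<\rho$, then $H=o(N)$.
3. For $\mathcal C_b$: always $H\ge(\varepsilon_0-\rho)N/2-o(N)$.

*Proof.* For part 1, undo the permutation. The channel labels become a uniformly random balanced pattern on each of the $2^a$ fibres of $(z_1,\dots,z_a)$. They can be coupled with independent fair labels so that the expected number of differences is $o(N)$. Changing one coordinate's channel changes $H$ by at most one bit. Independent fair labels give a single BMS channel of equivocation $(\varepsilon_0+\varepsilon_1)/2$, so the Reed–Muller theorem applies.

The permutation defining $\mathcal C_b$ preserves both hyperplanes $z_a\oplus z_b=\sigma$. Applying the theorem on each proves part 2.

The outputs on hyperplane $0$ carry at most $(1-\varepsilon_0)N/2$ bits about $S$. Those on hyperplane $1$ carry at most the dimension of the restricted code, which is $(1-\rho)N/2+o(N)$. Subtracting both from $H(S)=(1-\rho)N+o(N)$ proves part 3. ∎

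### Step 3. One block

For each $z$, a block has $2^\ell$ *long cells* of $\ell$ positions and $2^\ell$ *short cells* of one position. It also has $KN$ *plain* positions, where $K$ is a large constant chosen in Step 4. Its length is $n_0=(K+g)N$, where $g=2^\ell(\ell+1)$.

Independently for each class $a$, draw a *design* consisting of:

- the code $\mathcal C_a$;
- for each $z$, a cell $F_{a,z}$ chosen uniformly among the cells at $z$;
- a set $P_a$ containing each plain position independently with probability $\psi=10^{-5}$.

The designs belong to the key. All entropies and informations below are conditioned on them.

A random word $X$ of class $a$ is built from three independent pieces. The word $G$ is uniform on the cells, subject to every long cell at $z$ having parity $z_a$. The word $Z$ is uniform on the plain positions. The word $S$ is uniform in $\mathcal C_a$. Obtain $X$ from $(G,Z)$ by complementing the cell $F_{a,z}$ whenever $S_z=1$. Put
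$$U=(G,Z),\qquad B=(G,Z|_{P_a}).$$
Since $\ell$ is even, $X$ is uniform subject to the same parity constraints as $G$.

**Lemma 6.** Let pirates $1$ and $2$ have independent words of classes $a<b$. For fixed shares, as $p\to\infty$:

1. $H(S_1\mid Y,G_1,G_2)=o(N)$ if $t_2\le t^*$, and $H(S_2\mid Y,G_1,G_2)=o(N)$ if $t_2\ge t^*$.
2. $H(S_i\mid Y,G_i)=o(N)$ if $t_i\ge.64$.
3. $I(U_1U_2;Y)+2\log|\mathcal C|\ge n_0\big(1-\frac12h(t_2)\big)+N\gamma(t_2)-o(N)$.

*Proof.* Write $j$ for the pirate other than $i$.

*Part 1.* Erase coordinate $z$ if $F_{a,z}=F_{b,z}$, which has probability less than $2^{-\ell}$. Otherwise $X_j=G_j$ on pirate $i$'s chosen cell. On that cell, $D=G_i\oplus X_j$ and $E=Y\oplus X_j$ are exactly the output of $\Gamma_{z_a\oplus z_b}(t_i)$ on input $S_{i,z}$. These channels act independently for different $z$. The erasures preserve symmetry and add at most $2^{-\ell}$ to the equivocation. Apply (4) and parts 1 and 2 of Lemma 5.

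*Part 2.* On the chosen cell, $Y\oplus G_i$ equals $S_{i,z}\mathbf 1$ plus noise. The noise is independent of $S_i$ and independent across $z$. On a short cell it is Bernoulli with parameter at most $.18$. On a long cell, majority vote fails with probability at most $\epsilon_\ell$, because conditioning $X_1\oplus X_2$ on its parity at most doubles probabilities. Apply Fano's inequality, (5) and Lemma 5.

*Part 3.* On a long cell, the only nontrivial Fourier coefficient of the law of $Y$ that can be nonzero is that of the full parity. It equals $\beta=\pm t_1^\ell\pm t_2^\ell$. The cell therefore has entropy $\ell-1+h(\frac{1+\beta}2)\ge\ell-\beta^2$. Cells are independent, and $H(Y\mid X_1X_2)=n_0h(t_2)/2$. Thus
$$I(X_1X_2;Y)\ge n_0\big(1-\tfrac12h(t_2)\big)-N2^\ell(t_1^\ell+t_2^\ell)^2.$$
The chain rule gives
$$I(U_1U_2;Y)+2\log|\mathcal C|=I(X_1X_2;Y)+H(S_1S_2\mid Y,U_1,U_2).$$
The last term is at least $H(S_2\mid Y,U_1,U_2,S_1)$. Under this conditioning $X_1$ is known, and the pairs $(D,E)$ from part 1, now without erasures, are sufficient for $S_2$. Part 3 of Lemma 5 bounds this entropy below by $(e_0(t_2)-\rho)N/2-o(N)$. ∎

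### Step 4. The table and its list decoder

Use $T$ blocks with independent designs, so that $n=Tn_0$. Boldface denotes sequences over the blocks. Set
$$R_0=.2\,\psi KN,\qquad R_1=n_0/4+\delta N-\log|\mathcal C|.$$
For each class, draw $2^{TR_0}$ independent sequences $\mathbf B$. For each of these, draw $2^{T(R_1-R_0)}$ conditionally independent completions $\mathbf U$. Round both counts up.

A row of the table specifies a class, one of its sequences $\mathbf U$, and any sequence $\mathbf S$ of codewords of that class. The table has rate at least
$$R^*=\frac14+\frac{\delta}{K+g}.$$

Suppose for now that the decoder knows the classes $a<b$ and the shares. It recovers sequences by joint typicality, as $T\to\infty$. Since $R_1/(KN)\to1/4$ as $K\to\infty$, uniformly in $N$, we may assume
$$R_0<R_1<.253(1-\psi)KN. \tag{7}$$

**Case A: some $t_i\ge.575$.** By (3) and (7),
$$I(U_i;Y)\ge I(U_i;Y\mid B_i)=(1-\psi)KNc_0(t_i)>R_1.$$
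So the packing lemma recovers $\mathbf U_i$. If $t_i\ge.64$, part 2 of Lemma 6 applies to pirate $i$. Otherwise
$$I(B_j;Y\mid U_i)\ge\psi KNc_1(.36)>R_0.$$
We then recover $\mathbf B_j$ as well, and part 1 of Lemma 6 applies to pirate $i$.

**Case B: both shares lie in $[.425,.575]$.** We recover both $\mathbf U_1$ and $\mathbf U_2$. Wrong pairs in which one sequence $\mathbf U_j$ is correct are excluded, because
$$I(U_i;Y\mid U_j)\ge I(U_i;Y\mid U_j,B_i)\ge(1-\psi)KNc_1(.425)>R_1.$$
For the other wrong pairs, let $J\subseteq\{1,2\}$ be the set of pirates whose $\mathbf B$ index is correct. The packing lemma requires $2R_1-|J|R_0<I(U_1U_2;Y\mid B_J)$, that is,
$$I(B_J;Y)-|J|R_0<I(U_1U_2;Y)-2R_1. \tag{8}$$

By part 3 of Lemma 6, the right side of (8), divided by $N$, is at least
$$\tfrac K2\big(1-h(t_2)\big)+\gamma(t_2)-2\delta-o(1). \tag{9}$$
This is positive for $|t_2-\frac12|\le\eta$ by (6). It is positive elsewhere once $K$ is large, since $\gamma$ is bounded.

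The left side of (8) is zero for $J=\emptyset$. For $J\ne\emptyset$, allow one bit for each position in a cell or in $P_a\cap P_b$. The left side, divided by $N$, is then at most
$$g+\psi^2K+\psi K\sum_{i\in J}\big(c_0(t_i)-.2\big). \tag{10}$$
If $|t_2-\frac12|\le.01$, then (10) is negative for large $K$, by (3). Otherwise (10) is at most $g+2\psi K$. This is less than (9) for large $K$, because $\frac12(1-h(.51))>10^{-4}>2\psi$.

Thus (8) holds, and part 1 of Lemma 6 applies to one of the pirates.

The conditions on $K$ depend only on $\ell,\eta,\delta$. Fix such a $K$. Then **$R^*>1/4$ does not depend on $L$, $p$ or $T$.**

In both cases we have recovered $\mathbf U_i$ for a pirate whose $S_i$ has entropy $o(N)$ per block, given $Y$ and the recovered data. List the conditionally typical sequences $\mathbf S_i$. For $p$ large enough, this gives at most $2^{n/L}$ rows, and they include a pirate's row with probability tending to $1$ as $T\to\infty$.

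### Step 5. Arbitrary attacks

Apply one secret uniform permutation of the positions to all rows, and add one secret uniform mask. The decoder undoes both. Whatever the pirates do, their forgery then copies pirate $2$ on a subset of their differing positions that is uniform given its size, and copies pirate $1$ elsewhere.

We may therefore generate the forgery as follows. Give all positions independent uniform labels in $[0,1]$, and copy pirate $2$ at the required number of differing positions with the smallest labels. Let $Y^t$ be the word that copies pirate $2$ exactly where the label is at most $t$. The forgery equals $Y^t$ for some random $t$. For each fixed $t$, the word $Y^t$ is the attack already analysed.

With probability $1-o(1)$, each interval $[i/L,(i+1)/L]$ contains at most $2n/L$ labels. The forgery is then within Hamming distance $2n/L$ of one of $Y^0,Y^{1/L},\dots,Y^1$.

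Choose $p$ large enough for all pairs of classes and all these $L+1$ shares. Run Step 4 for every such pair and share, on every word within distance $2n/L$ of the forgery. The union of the lists has size at most
$$L^2(L+1)\,2^{n(h(2/L)+1/L)}.$$
Two uniformly chosen distinct rows lie in the same class with probability at most $1/L$. So the union misses both pirates with probability at most $1/L+o(1)$, uniformly over attacks.

Fix $R$ with $1/4<R<R^*$. For each large $L$, Lemma 4 gives codes of rate $R$ and error at most $2/L$ at all sufficiently large lengths. Lengths not divisible by $n_0$ are handled by padding. Letting $L$ grow slowly with $n$ shows that $R$ is achievable. Hence $C_{2,2}>1/4$. ∎

The gain over $1/4$ is tiny, and the exact value of $C_{2,2}$ is not determined here.
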